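\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}

\DeclareMathOperator{\Ass}{Ass}
\newcommand{\NN}{\mathbb N}

\begin{document}

\title{The persistence property of squarefree powers of edge ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass{13C13, 13F55, 05E40, 05C70}
\keywords{Associated prime ideals, persistence, squarefree powers, Gallai--Edmonds decomposition}

\begin{abstract}
We prove that every squarefree power $I(G)^{[r]}$ of the edge ideal of a graph has the persistence property: the sets of associated prime ideals of its ordinary powers form an ascending chain. For $r\leq 2$ these ideals have the strong persistence property, whereas for each $r\geq 3$ there is a graph for which strong persistence fails.
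\end{abstract}

\maketitle

\section*{Introduction}

This paper is concerned with the associated prime ideals of the powers of ideals which are generated by the matchings of a graph. Let $I$ be an ideal of the polynomial ring $S=K[x_1,\ldots,x_n]$ over a field $K$, and write $\Ass(I)$ for the set of associated prime ideals of $S/I$. By a theorem of Brodmann \cite{Br}, the set $\Ass(I^k)$ is independent of $k$ for $k\gg0$. One says that $I$ has the {\em persistence property} if $\Ass(I^k)\subset\Ass(I^{k+1})$ for all $k\geq1$. Among the squarefree monomial ideals with this property are the edge ideals of graphs \cite{MMV}, the cover ideals of perfect graphs \cite{FHV} and the matroidal ideals \cite{HRV}. Kaiser, Stehl\'ik and \v{S}krekovski \cite{KSS} found a squarefree monomial ideal without it. Thus the problem is to decide for which of the natural classes of such ideals persistence holds.

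Let $G$ be a finite simple graph on $[n]$ with edge ideal $I(G)$ and matching number $\nu(G)$. For $1\leq r\leq\nu(G)$, the {\em $r$th squarefree power} $I(G)^{[r]}$ is generated by the squarefree monomials in $I(G)^r$. Its minimal generators are the monomials $\prod_{v\in V(M)}x_v$, where $M$ is a matching of $G$ with $r$ edges and $V(M)$ is the set of vertices covered by $M$. For the homological properties of these ideals see \cite{BHZ} and \cite{EHHS}.

Persistence is known at both ends of the range of $r$. For $r=1$ it is the theorem of Mart\'inez-Bernal, Morey and Villarreal \cite{MMV}. For $r=\nu(G)$ the sets $V(M)$ are the bases of a matroid \cite{EF}, so that \cite{HRV} applies. As far as we know, the question has been open for all other values of $r$. Our main result, Theorem~\ref{main}, states that $I(G)^{[r]}$ has the persistence property for every graph $G$ and every $r$.

In the two known cases one even has $I^{k+1}:I=I^k$ for all $k$, see \cite{MMV} and \cite{HQ}. Herzog and Qureshi \cite{HQ} showed that this equality is equivalent to {\em strong persistence}, which requires that in each localization every socle element modulo $I^k$ is carried by some element of $I$ to a nonzero socle element modulo $I^{k+1}$. In Theorem~\ref{strong} we show that $I(G)^{[2]}$ has this property as well. However, by Proposition~\ref{friendship} it fails in general for each $r\geq3$. Therefore Theorem~\ref{main} cannot be proved by multiplying a socle element by a generator, and the socle element of the next power has to be built in a different way.

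In Section 1 we translate membership in the powers of $I(G)^{[r]}$ into a matching problem for a graph made of several copies of $G$. In Section 2 the Gallai--Edmonds theorem is used to describe the socle elements. For edge ideals, matching theory was applied to socle elements in \cite{MMV} and by Lam and Trung \cite{LT}. Section 3 contains the proof of the main theorem, and Section 4 deals with strong persistence.

Wang and Lu \cite{WL} recently proved that the depth function of an edge ideal is non-increasing. We do not know whether the same is true for $I(G)^{[r]}$.

\section{Squarefree powers and matchings}

Throughout the paper $V=[n]$ and $I=I(G)^{[r]}$. We fix a nonempty set $W\subset V$ and put $P=(x_v: v\in W)$. Let $J\subset K[x_v:v\in W]$ be the ideal obtained from $I$ by the substitution $x_v\mapsto1$ for $v\notin W$. For a matching $M$ of $G$ we set $x_M=\prod_{v\in V(M)\cap W}x_v$. Then $J$ is generated by the monomials $x_M$ with $|M|=r$. It is well known that $P\in\Ass(I^k)$ if and only if $J^k$ has a {\em socle monomial}, that is, a monomial $f\notin J^k$ with $x_vf\in J^k$ for all $v\in W$; see \cite{HRV}.

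We recall some facts about matchings in a graph $\Gamma$, for which we refer to \cite{LP}. A vertex is called {\em avoidable} if some maximum matching does not cover it. The graph $\Gamma$ is {\em factor-critical} if $\Gamma-y$ has a perfect matching for every vertex $y$. Augmenting a matching along a path uncovers no vertex. Hence:

\medskip
\noindent
($*$) If a matching $M$ covers a set $B$, then for each $\ell$ with $|M|\leq\ell\leq\nu(\Gamma)$ there is a matching with $\ell$ edges which covers $B$.

\medskip
For every set $A$ of vertices one has
\begin{equation}\label{berge}
\nu(\Gamma)\leq |A|+\sum_{C}\lfloor |C|/2\rfloor,
\end{equation}
where $C$ runs through the connected components of $\Gamma-A$ and $|C|$ is the number of vertices of $C$. The following theorem can be found in \cite[Theorem 3.2.1]{LP}.

\begin{Theorem}[Gallai--Edmonds]\label{GE}
Let $A(\Gamma)$ be the set of unavoidable vertices of $\Gamma$ which have an avoidable neighbor.
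\begin{enumerate}
\item[(a)] Each component of $\Gamma-A(\Gamma)$ which contains an avoidable vertex is factor-critical.
\item[(b)] Every maximum matching contains $\lfloor|C|/2\rfloor$ edges of each component $C$ of $\Gamma-A(\Gamma)$, and matches the vertices of $A(\Gamma)$ into distinct components.
\end{enumerate}
In particular, equality holds in \eqref{berge} for $A=A(\Gamma)$.
\end{Theorem}

Our first lemma is the familiar balancing argument from the theory of edge colorings.

\begin{Lemma}\label{balance}
Let $M_1,\ldots,M_k$ be matchings of $G$ with $\sum_i|M_i|\geq kr$. Then $x_{M_1}\cdots x_{M_k}\in J^k$.
\end{Lemma}

\begin{proof}
If $|M_i|<r$ for some $i$, then $|M_j|>r$ for some $j$. Some component of the symmetric difference $M_i\triangle M_j$ is a path with one more edge in $M_j$ than in $M_i$. Exchanging the edges of this path preserves $x_{M_i}x_{M_j}$ and lowers $\sum_i\max\{r-|M_i|,0\}$. So we may assume that $|M_i|\geq r$ for all $i$, in which case the assertion is clear.
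\end{proof}

To keep track of exponents we add auxiliary vertices, in the manner of Tutte's reduction of factors to matchings \cite{Tu}.

\begin{Definition}
Let $k\geq1$ and let $t=(t_v)_{v\in W}$ be an integer vector with $0\leq t_v\leq k$. The graph $\Gamma(k,t)$ consists of $k$ disjoint copies of $G$, called {\em layers}, and of $t_v$ further vertices for each $v\in W$, called the {\em dummies} of $v$. The neighbors of a dummy of $v$ are the $k$ copies $v^1,\ldots,v^k$ of $v$.
\end{Definition}

We set $t_v=0$ for $v\notin W$, and write $t(B)=\sum_{v\in B}t_v$ and $|t|=t(V)$. The pair $(k,t)$ is called {\em critical} if $t_v\geq1$ for all $v\in W$, all dummies are avoidable, and
\[
\nu(\Gamma(k,t))-|t|=kr-1.
\]

\begin{Proposition}\label{translation}
Let $f=\prod_{v\in W}x_v^{k-t_v}$. Then $f\in J^k$ if and only if $\nu(\Gamma(k,t))-|t|\geq kr$. The socle monomials of $J^k$ are exactly the monomials $f$ of this form for which $(k,t)$ is critical.
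\end{Proposition}

\begin{proof}
Suppose that $x_{M_1}\cdots x_{M_k}$ divides $f$, where $|M_i|=r$. Place $M_i$ in the $i$th layer. At least $t_v$ copies of $v$ remain uncovered, so all dummies can be matched as well. This gives a matching with $kr+|t|$ edges. Conversely, by ($*$) some maximum matching covers all dummies. Its other edges form $k$ matchings of $G$ of total size $\nu(\Gamma(k,t))-|t|$ which cover each $v$ at most $k-t_v$ times, and Lemma~\ref{balance} applies.

The generators of $J^k$ have degree at most $k$ in each variable. Hence a socle monomial has degree at most $k-1$ in each variable. Multiplying $f$ by $x_v$ amounts to deleting a dummy of $v$. This raises $\nu(\Gamma(k,t))-|t|$ by one if the dummy is avoidable, and leaves it unchanged otherwise. The second assertion follows.
\end{proof}

The next lemma gives a lower bound for $\nu(\Gamma(k,t))$ which does not require the edges to be distributed over the layers. Its second condition consists of the inequalities of Edmonds' matching polytope \cite{Ed}. For a multiset $z$ of edges of $G$ we denote by $\deg_z(v)$ the number of its members containing $v$, and by $z(B)$ the number of its members contained in $B\subset V$.

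\begin{Lemma}\label{uncolored}
Let $z$ be a multiset of edges of $G$ and let $b\in\NN^V$. Assume that
\begin{enumerate}
\item[(i)] $b_v\leq t_v$ and $\deg_z(v)+b_v\leq k$ for all $v\in V$;
\item[(ii)] $z(B)\leq k(|B|-1)/2$ for all $B\subset V$ of odd cardinality.
\end{enumerate}
Then $\nu(\Gamma(k,t))\geq|z|+|b|$.
\end{Lemma}

\begin{proof}
Let $\Gamma=\Gamma(k,t)$ and $A=A(\Gamma)$. The set $A$ is invariant under permutations of the layers and of the dummies of a vertex. Therefore it consists of all copies of the vertices in some set $X\subset V$, and of all dummies of the vertices in some set $W_0\subset W$. We include in $W_0$ all $v\in W$ with $t_v=0$.

The members of $z$ which meet $X$, together with the numbers $b_v$ for $v\in X\cup W_0$, contribute at most $k|X|+t(W_0)=|A|$ to $|z|+|b|$. Let $C$ be a component of $G-X$, and set $W_C=(C\cap W)\setminus W_0$. If $W_C=\emptyset$, then the $k$ copies of $C$ are components of $\Gamma-A$, and $z(C)\leq k\lfloor|C|/2\rfloor$ by (i) or (ii). Otherwise the copies of $C$ and the dummies of $W_C$ form one component with $k|C|+t(W_C)$ vertices, and (i) yields
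\[
z(C)+b(W_C)\leq\lfloor(k|C|+t(W_C))/2\rfloor.
\]
Summing up, $|z|+|b|$ is at most the right-hand side of \eqref{berge}, which equals $\nu(\Gamma)$.
\end{proof}

\section{The structure of socle monomials}

In this section $(k,t)$ is a critical pair and $\Gamma=\Gamma(k,t)$. The notation introduced here is kept for the rest of the paper.

Since the dummies are avoidable, $A(\Gamma)$ consists of the copies of the vertices in a set $X\subset V$. Let $C_1,\ldots,C_p$ be the vertex sets of those components of $G-X$ which meet $W$. The other components of $G-X$ are called {\em blank}, and we let $s$ be the sum of the numbers $\lfloor|C|/2\rfloor$ over the blank components $C$.

The $k$ copies of $C_j$ and the dummies of its vertices form a component $\Omega_j$ of $\Gamma-A(\Gamma)$. It is factor-critical by Theorem~\ref{GE}(a). The remaining components are the copies of the blank components and the single dummies of vertices in $X$. Setting
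\[
q_j=(|\Omega_j|-1)/2-t(C_j),
\]
we obtain from Theorem~\ref{GE} that
\begin{equation}\label{count}
kr-1=k(|X|+s)+\sum_{j=1}^pq_j-t(X).
\end{equation}
Let $\mu_j$ be the matching number of the induced subgraph $G[C_j]$, and let $\lambda_j$ be the least size of a matching of $G[C_j]$ which covers $C_j\setminus W$.

\begin{Lemma}\label{range}
The numbers $\lambda_j$ are well defined, and $k\lambda_j\leq q_j<k\mu_j$. In particular, $\lambda_j<\mu_j$. Moreover,
\begin{equation}\label{low}
|X\setminus W|+s+\sum_{j=1}^p\lambda_j<r.
\end{equation}
\end{Lemma}

\begin{proof}
Let $v\in C_j\cap W$. A perfect matching of $\Omega_j-v^1$ has $q_j$ edges inside the layers, and in each layer these edges cover $C_j\setminus W$. Hence $k\lambda_j\leq q_j$. If we delete a dummy instead of $v^1$, we get $q_j+1$ edges inside the layers, so that $q_j+1\leq k\mu_j$. Since $t(X)\leq k|X\cap W|$, inequality \eqref{low} follows from \eqref{count}.
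\end{proof}

\begin{Lemma}\label{matchings}
There exist matchings $M_1,\ldots,M_k$ of $G$ with $r$ edges each and with the following properties:
\begin{enumerate}
\item[(a)] $M_i$ covers $X\setminus W$, has no edge inside $X$, and has $s$ edges inside the blank components.
\item[(b)] For each $j$, the matchings $M_1,\ldots,M_k$ have altogether at most one edge between $X$ and $C_j$. If $M_i$ has such an edge, then it covers $C_j\setminus W$.
\item[(c)] For each $j$, they have altogether at most $q_j+1$ edges which meet $C_j$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Let $f$ be the socle monomial belonging to $(k,t)$ and let $v\in W$. Choose matchings $M_i$ with $r$ edges such that $x_{M_1}\cdots x_{M_k}$ divides $x_vf$. Place them in the layers, and match all dummies except for one dummy of $v$. The resulting matching has $kr+|t|-1$ edges, so it is maximum. Now (a) and (b) follow from Theorem~\ref{GE}(b), since exactly one vertex of $\Omega_j$ is not matched inside $\Omega_j$. If this vertex is a dummy, then the $M_i$ have $q_j+1$ edges inside $C_j$ and none between $X$ and $C_j$. Otherwise they have $q_j$ edges inside $C_j$. This proves (c).
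\end{proof}

We shall extend $\Omega_j$ to $k+1$ layers in one of two ways. Let $Q$ be a matching which covers $C_j\setminus W$ and has $\ell$ edges inside $C_j$. We say that $Q$ is of the {\em first kind} if it has no other edges. It is of the {\em second kind} if it has exactly one other edge, and this edge joins a vertex of $X$ to a vertex $w\in C_j$. In both cases we set, for $v\in C_j$,
\[
t'_v=\begin{cases}t_v,&\text{if $Q$ covers $v$,}\\ t_v+1,&\text{otherwise.}\end{cases}
\]
Let $\Omega_j'\supset\Omega_j$ be the graph formed by $k+1$ copies of $G[C_j]$ and $t'_v$ dummies for each $v\in C_j$. We put $h_j=(|\Omega_j'|-1)/2$ for the first kind and $h_j=(|\Omega'_j|-2)/2$ for the second kind.

\begin{Lemma}\label{extension}
One has $h_j-t'(C_j)=q_j+\ell$. Furthermore:
\begin{enumerate}
\item[(a)] If $Q$ is of the first kind, then $\Omega_j'-y$ has a perfect matching for each vertex $y$ of $\Omega_j$.
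\item[(b)] If $Q$ is of the second kind, then $\Omega'_j-w^{k+1}-y$ has a perfect matching for each vertex $y$ of $\Omega_j$, and so does $\Omega_j'$ itself.
\end{enumerate}
\end{Lemma}

\begin{proof}
The number of new dummies is $|C_j|-2\ell$ for the first kind and $|C_j|-2\ell-1$ for the second kind. This gives the formula. Let $Q_0$ be the set of edges of $Q$ inside $C_j$. Place $Q_0$ in the last layer and match each new dummy into this layer. Then all new vertices are covered, apart from $w^{k+1}$ for the second kind. As $\Omega_j$ is factor-critical, we obtain (a) and the first assertion of (b).

For the last assertion we find a matching $Q_1$ of $G[C_j]$ such that $V(Q_1)$ and $V(Q_0)\cup\{w\}$ differ in exactly one vertex $v$, and $v\in W$. If $w\in W$, take $Q_1=Q_0$ and $v=w$. Otherwise let $R$ be a matching of $G[C_j]$ which covers $C_j\setminus W$. Then $w$ is an end of a path component of $Q_0\triangle R$. The other end $v$ is covered by only one of $Q_0$ and $R$, so it lies in $W$. Switching $Q_0$ along this path gives $Q_1$.

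Now place $Q_1$ in the last layer and match as many new dummies as possible into this layer. Exactly one new vertex remains uncovered, namely $v^{k+1}$ or the new dummy of $v$. It has a neighbor $y$ in $\Omega_j$, because $t_v\geq1$. A perfect matching of $\Omega_j-y$ completes the construction.
\end{proof}

\section{The persistence property}

This section is devoted to the proof of our main result.

\begin{Theorem}\label{main}
Let $G$ be a finite simple graph, $1\leq r\leq\nu(G)$ and $I=I(G)^{[r]}$. Then
\[
\Ass(I^k)\subset\Ass(I^{k+1})\quad\text{for all }k\geq1.
\]
\end{Theorem}

Starting from a critical pair $(k,t)$, we construct a candidate $(k+1,t')$. We first fix the numerical data. Let $M=M_1$ be as in Lemma~\ref{matchings}. Let $\rho_j$ be the number of its edges inside $C_j$, and let $Y_0=X\setminus V(M)$, which is a subset of $W$. Then
\[
r=|X|-|Y_0|+s+\sum_j\rho_j.
\]
Comparing this with \eqref{low}, and changing the parameters by one unit at a time, we find a set $Y$ with $Y_0\subset Y\subset X\cap W$ and integers $\ell_j$ with $\lambda_j\leq\ell_j\leq\max\{\lambda_j,\rho_j\}$ such that
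\begin{equation}\label{choice}
r=|X|-|Y|+s+\sum_j\ell_j.
\end{equation}
We set $t'_v=t_v+1$ for $v\in Y$ and $t'_v=t_v$ for $v\in X\setminus Y$. Let $T_0$ be the set of those $j$ for which $M$ has an edge between $X$ and $C_j$. For $j\in T_0$ let $u_j$ be the end of this edge in $X$.

\begin{Lemma}\label{kinds}
For each $j$ there is a matching of the first kind with $\ell_j$ edges inside $C_j$. For each $j\in T_0$ there is a matching of the second kind which covers $u_j$ and has $\ell_j$ edges inside $C_j$.
\end{Lemma}

\begin{proof}
Since $\lambda_j\leq\ell_j\leq\mu_j$, the first assertion follows from ($*$). Let $j\in T_0$, $H=G[C_j\cup\{u_j\}]$ and $B=(C_j\setminus W)\cup\{u_j\}$. The edges of $M$ in $H$ form a matching $M'$ of size $\rho_j+1$ which covers $B$. Let $R$ be a matching of $G[C_j]$ of size $\lambda_j$ which covers $C_j\setminus W$, and switch $R$ along the path component of $R\triangle M'$ which starts at $u_j$. A vertex which becomes uncovered is not covered by $M'$. So the new matching covers $B$, and it has at most $\lambda_j+1$ edges. On the other hand, $\nu(H)\geq\max\{\mu_j,\rho_j+1\}\geq\ell_j+1$ by Lemma~\ref{range}. By ($*$), some matching of $H$ of size $\ell_j+1$ covers $B$.
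\end{proof}

Which of the two kinds is used will be decided by means of a contracted graph. Let $O=V\setminus(C_1\cup\cdots\cup C_p)$. The graph $\Delta_0$ consists of
\begin{itemize}
\item $k+1$ copies of $G[O]$, with $t'_v$ dummies for each $v\in X\cap W$;
\item for each $j$, a vertex $\omega_j$ adjacent to all copies of those vertices of $X$ which have a neighbor in $C_j$;
\item for each $j\in T_0$, a vertex $\delta_j$ adjacent to all copies of $u_j$.
\end{itemize}
The dummies and the vertices $\omega_j$ are called {\em marked}. Observe that each neighbor of $\delta_j$ in $\Delta_0$ is a neighbor of $\omega_j$.

\begin{Lemma}\label{contracted}
There is a set $T\subset T_0$ with the following property. Let $\Delta$ be obtained from $\Delta_0$ by adding the edges $\{\omega_j,\delta_j\}$ for $j\in T$ and deleting the vertices $\delta_j$ for $j\in T_0\setminus T$. Then
\[
\nu(\Delta)=(k+1)(|X|+s),
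\]
and all marked vertices, as well as the $\delta_j$ with $j\in T$, are avoidable in $\Delta$.
\end{Lemma}

\begin{proof}
Applying \eqref{berge} to the copies of $X$ we get $\nu(\Delta_0)\leq(k+1)(|X|+s)$. By contracting each $\Omega_j$ to $\omega_j$, a maximum matching of $\Gamma$ gives a matching of $\Delta_0$ with $k(|X|+s)$ edges. Since the dummies of $\Gamma$ are avoidable, this matching can be chosen to miss a prescribed $\omega_j$, or one of the old dummies of a prescribed $v\in X\cap W$. We add $|X|+s$ edges to it. Namely, we place the edges of $M$ inside $O$ in the last layer, match $u_j^{k+1}$ with $\delta_j$ for $j\in T_0$, and match $v^{k+1}$ with the new dummy of $v$ for $v\in Y_0$. The dummies of a vertex are interchangeable. Hence $\nu(\Delta_0)=(k+1)(|X|+s)$, and all marked vertices are avoidable in $\Delta_0$.

We now treat the elements $j\in T_0$ one after the other, keeping these two properties. If adding the edge $\{\omega_j,\delta_j\}$ does not raise the matching number, we add it and put $j$ into $T$. Avoidable vertices then remain avoidable.

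Otherwise some maximum matching $N_1$ of the current graph misses both $\omega_j$ and $\delta_j$, and we delete $\delta_j$. We have to show that for each marked vertex $y$ some maximum matching misses both $y$ and $\delta_j$. We may assume that $N_1$ covers $y$. Let $N_2$ be a maximum matching which misses $y$. The path component of $N_1\triangle N_2$ starting at $y$ has even length. Switching $N_1$ along it gives a maximum matching which misses $y$ and at least one of $\omega_j,\delta_j$. If it covers $\delta_j$, we match the partner of $\delta_j$ with $\omega_j$ instead.

Finally, let $j\in T$. A maximum matching of $\Delta$ which misses $\omega_j$ matches $\delta_j$ with a copy of $u_j$. Matching this copy with $\omega_j$ instead shows that $\delta_j$ is avoidable.
\end{proof}

We complete the definition of $t'$ as in Section 2, using the matchings of Lemma~\ref{kinds}. On $C_j$ we take the first kind if $j\notin T$, and the second kind if $j\in T$. In the latter case $w_j\in C_j$ denotes the partner of $u_j$ in the chosen matching. Then $1\leq t'_v\leq k+1$ for all $v\in W$. We set
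\[
\Gamma'=\Gamma(k+1,t')\qquad\text{and}\qquad m=\nu(\Delta)+\sum_jh_j.
\]
Lemma~\ref{extension} together with \eqref{count} and \eqref{choice} gives
\begin{equation}\label{value}
m-|t'|=(k+1)(|X|+s)+\sum_j(q_j+\ell_j)-t(X)-|Y|=(k+1)r-1.
\end{equation}

\begin{Lemma}\label{upper}
One has $\nu(\Gamma')\leq m$.
\end{Lemma}

\begin{proof}
By Lemma~\ref{contracted}, the set $A=A(\Delta)$ consists of copies of vertices of $O$, so we may view it as a set of vertices of $\Gamma'$. For $j\in T$ the vertices $\omega_j$ and $\delta_j$ lie in the same component of $\Delta-A$. In the components of $\Delta-A$ we replace $\omega_j$, together with $\delta_j$ if $j\in T$, by the vertices of $\Omega'_j$. Each replacement adds $2h_j$ vertices. We obtain a partition of the vertices of $\Gamma'-A$ with no edges between different parts. Hence \eqref{berge} and Theorem~\ref{GE} yield $\nu(\Gamma')\leq\nu(\Delta)+\sum_jh_j$.
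\end{proof}

Lemma~\ref{extension} does not allow us to lift every matching of $\Delta$ to $\Gamma'$, because $\omega_j$ and $\delta_j$ may be matched into the same layer. It is here that Lemma~\ref{uncolored} is needed.

\begin{Lemma}\label{lower}
Assume that $k\geq2$, and let $v\in W$. Then $\Gamma'$ has a matching with $m$ edges which misses a dummy of $v$.
\end{Lemma}

\begin{proof}
Let $N$ be a maximum matching of $\Delta$ which misses a dummy of $v$ if $v\in X$, and which misses $\omega_j$ if $v\in C_j$. Among these matchings we choose one with the largest number of edges of the form $\{\omega_j,\delta_j\}$.

To each edge of $N$ which joins $\omega_j$ or $\delta_j$ to a copy $u^i$ of a vertex $u\in X$ we attach an edge $\{u,w\}$ of $G$ with $w\in C_j$, called an {\em entry} of $C_j$, and two vertices of $\Gamma'$, called its {\em ends}. In the case of $\omega_j$, we let $w$ be any neighbor of $u$ in $C_j$, and the ends are $u^i$ and $w^1$. In the case of $\delta_j$ we let $w=w_j$, and the ends are $u^i$ and $w_j^{k+1}$. Thus $C_j$ has at most two entries, and their ends in $\Omega'_j$ lie in different layers.

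Next we choose a matching $N_j$ of $\Omega_j'$ by Lemma~\ref{extension}. If $\{\omega_j,\delta_j\}\in N$, let $N_j$ be a perfect matching; it has $h_j+1$ edges. Suppose that this is not the case. If $N$ covers $\omega_j$, let $y$ be the end $w^1$ of the corresponding entry. Otherwise let $y$ be a dummy in $\Omega_j$, which we take to be a dummy of $v$ if $v\in C_j$. Let $N_j$ be a perfect matching of $\Omega'_j-y$ for $j\notin T$, and of $\Omega'_j-w_j^{k+1}-y$ for $j\in T$; it has $h_j$ edges.

Let $z$ be the multiset of edges of $G$ formed by the entries and by those edges of $N,N_1,\ldots,N_p$ which lie inside a layer. Each member of $z$ has two ends in the layers of $\Gamma'$. All these ends are distinct, and none of them is matched with a dummy. For $u\in V$ let $b_u$ be the number of dummies of $u$ covered by $N,N_1,\ldots,N_p$. Then
\[
|z|+|b|=m,\qquad \deg_z(u)+b_u\leq k+1,\qquad b_u\leq t'_u,\qquad b_v\leq t'_v-1.
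\]
We wish to apply Lemma~\ref{uncolored} to the graph $\Gamma'$ with one dummy of $v$ removed. It remains to show that
\[
d:=(k+1)|B|-2z(B)\geq k+1
\]
for each set $B\subset V$ of odd cardinality. As $d\equiv k+1\pmod2$, it suffices to prove that $d\geq k$.

Call a copy of a vertex of $B$ {\em free} if it is not an end of a member of $z$ contained in $B$. There are $d$ free copies. Put $B_0=B\cap O$ and $B_j=B\cap C_j$ for $j\geq1$, and let $d_j$ be the number of free copies of vertices of $B_j$. Then $d=\sum_{j\geq0}d_j$. Call an entry {\em internal} if it is contained in $B$, and let $e_j\leq2$ be the number of internal entries of $C_j$. In a given layer, the number of free copies of vertices of $B_j$ is congruent modulo $2$ to $|B_j|$ minus the number of ends of internal entries among these copies. It follows for $j\geq1$ that
\[
d_j\geq k+1-e_j\geq k-1\quad\text{if $|B_j|$ is odd},\qquad d_j\geq e_j\quad\text{if $|B_j|$ is even}.
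\]

If all $|B_j|$ with $j\geq1$ are even, then $|B_0|$ is odd. Hence $d_0\geq k+1-\sum_je_j$ and $d\geq k+1$. If at least two of them are odd, then $d\geq2(k-1)\geq k$.

Suppose finally that $|B_j|$ is odd for exactly one $j\geq1$, and that $d\leq k-1$. Then $e_j=2$, there are no other internal entries, and $d_0=0$. Since $|B_0|$ is even, $N$ matches $\omega_j$ and $\delta_j$ into the same copy of $B_0$, and it matches the remaining vertices of this copy among themselves. In any other layer $N$ contains a perfect matching of $G[B_0]$. Transfer this perfect matching to the copy of $B_0$ into which $\omega_j$ and $\delta_j$ are matched, and match $\omega_j$ with $\delta_j$. We obtain a matching of $\Delta$ which covers the same vertices as $N$ and has one more edge of the form $\{\omega_j,\delta_j\}$. This contradicts the choice of $N$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
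Since $I$ is a radical ideal, its associated prime ideals are minimal, and so $\Ass(I)\subset\Ass(I^2)$. Let $k\geq2$ and $P\in\Ass(I^k)$. Then $P=(x_v:v\in W)$ for some nonempty set $W$, and Proposition~\ref{translation} provides a critical pair $(k,t)$. Let $t'$ be as constructed above. By Lemma~\ref{upper} and Lemma~\ref{lower}, $\nu(\Gamma')=m$ and all dummies of $\Gamma'$ are avoidable. In view of \eqref{value}, the pair $(k+1,t')$ is critical. Hence $P\in\Ass(I^{k+1})$.
\end{proof}

\section{Strong persistence for squarefree powers}

By \cite[Theorem 1.3 and Lemma 2.1]{HQ}, one has $I^{k+1}:I=I^k$ for all $k$ if and only if for each $W$, each $k$ and each socle monomial $f$ of $J^k$ there is a monomial $g\in J$ with $fg\notin J^{k+1}$. We use this criterion to prove the following result, which for $r=1$ is due to \cite{MMV}.

\begin{Theorem}\label{strong}
Let $I=I(G)^{[r]}$ with $r\leq2$. Then $I^{k+1}:I=I^k$ for all $k\geq1$.
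\end{Theorem}

\begin{proof}
Let $f$ be a socle monomial of $J^k$ and $(k,t)$ the corresponding critical pair. Call a matching of $G$ {\em tight} if it has property (a) of Lemma~\ref{matchings}, covers all the sets $C_j\setminus W$, and has no edge between $X$ and any $C_j$.

Suppose that $M$ is a tight matching with $r$ edges, $\ell_j$ of which lie inside $C_j$, and let $Y=X\setminus V(M)$. Write $fx_M=\prod_{v\in W}x_v^{k+1-t'_v}$. We apply \eqref{berge} to the copies of $X$ in $\Gamma(k+1,t')$. By Lemma~\ref{extension} and \eqref{count},
\begin{align*}
\nu(\Gamma(k+1,t'))-|t'|&\leq(k+1)(|X|+s)+\sum_j(q_j+\ell_j)-t(X)-|Y|\\
&=kr-1+|M|.
\end{align*}
Hence $fx_M\notin J^{k+1}$. Thus it is enough to find a tight matching with $r$ edges. Let $M_1,\ldots,M_k$ be as in Lemma~\ref{matchings}.

Assume first that no $M_i$ has an edge between $X\setminus W$ and some $C_j$. In each $M_i$, and for each $j$, replace the edges which meet $C_j$ by a maximum matching of $G[C_j]$ covering $C_j\setminus W$. The new matchings are tight. Their total size is at least $kr$, since $q_j+1\leq k\mu_j$, so one of them has at least $r$ edges. It remains tight if we delete edges which meet $X\cap W$, or lower the number of edges inside $C_j$ to any value $\geq\lambda_j$ by means of ($*$). By \eqref{low} we reach the size $r$ in this way.

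Now assume that some $M_i$ has an edge between $u\in X\setminus W$ and $C_1$, say. Then \eqref{low} forces $r=2$, $X\setminus W=\{u\}$, $s=0$ and $C_j\subset W$ for all $j$. From \eqref{count} we get $\sum_jq_j\leq k-1$.

We claim that $q_j\geq1$ for all $j$. If $q_j=0$, then for each $v\in C_j$ a perfect matching of $\Omega_j-v^1$ has no edge inside a layer. This means that $t_v=k-1$ and $t_w=k$ for all other $w\in C_j$. That cannot hold for each $v\in C_j$, because $|C_j|\geq2$ by Lemma~\ref{range}.

It follows that $p\leq k-1$. All the $M_i$ cover $u$, and at most $p$ of them match it into $C_1\cup\cdots\cup C_p$. Therefore $u$ has a neighbor $w$ in a blank component. The edge $\{u,w\}$ and any edge of $G[C_1]$ form a tight matching with two edges.
\end{proof}

The bound $r\leq2$ is sharp. Recall that the {\em friendship graph} $F_c$ consists of $c$ triangles with a common vertex. Here we need the analogous graph built from complete graphs on four vertices.

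\begin{Proposition}\label{friendship}
Let $r\geq3$ and $c=3r-4$. Let $G$ consist of $c$ disjoint triangles and a vertex $u$ adjacent to all their vertices. Then $I=I(G)^{[r]}$ satisfies $I^4:I\neq I^3$.
\end{Proposition}

\begin{proof}
Let $W=V\setminus\{u\}$ and $f=\prod_{v\in W}x_v$. Since colon ideals commute with localization, it suffices to show that $f\in(J^4:J)\setminus J^3$. A matching with $r$ edges has at least $r-1$ edges inside $W$. A generator of $J^3$ dividing the squarefree monomial $f$ would therefore give $3r-3$ disjoint edges inside $W$. But $\nu(G[W])=c=3r-4$, and so $f\notin J^3$.

Each generator of $J$ is divisible by a monomial $g=x_vx_R$, where $R$ is a matching of $G[W]$ with $r-1$ edges and $v\in W\setminus V(R)$. We factor $fg$ separately on each of the $c$ triangles. On the triangle containing $v$ the exponents are $(2,1,1)$ or $(2,2,2)$, which gives a product of two or three edges. On every other triangle they are $(1,1,1)$ or $(2,2,1)$, which gives a product of one or two edges and one variable. Altogether we obtain $c+(r-1)+1=4r-4$ edges and $c-1\geq4$ variables.

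Join four of these variables to $u$. This gives $4r$ edges, counted with multiplicity, and each triangle is met by at most three of them. Give the four edges at $u$ the colors $1,\ldots,4$, and extend this coloring so that the edges meeting the same triangle have different colors. The color classes are four matchings of total size $4r$. By Lemma~\ref{balance} we conclude that $fg\in J^4$.
\end{proof}

\end{document}
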